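\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathcal{C}}
\let\le\leqslant \let\ge\geqslant

\title{Kempe changes in graphs of bounded degree:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Bonamy, Delecroix and Legrand-Duchesne states that $O(n^2)$ Kempe
changes suffice to pass between any two $k$-colorings of an $n$-vertex graph of
maximum degree at most $k$, except when $k=3$ and a component is the $3$-prism.
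We give a short proof, with the explicit bound $44n^2$. The proof covers all
$k\ge3$ at once and uses no earlier result on Kempe changes.
\end{abstract}

In a properly colored graph, an \emph{$(a,b)$-chain} is a component of the
subgraph induced by the vertices colored $a$ or $b$. Exchanging $a$ and $b$ on
one such chain is a \emph{Kempe change}, an operation that goes back to
Kempe's work on the four color problem~\cite{Kem79}. The reconfiguration graph
$R^k(G)$ has the $k$-colorings of $G$ as vertices and the Kempe changes as
edges. We study its diameter when $G$ has maximum degree at most $k$.

\subsection*{Kempe equivalence in graphs of bounded degree}

Las Vergnas and Meyniel~\cite{LM81} proved that $R^k(G)$ is connected for every
$(k-1)$-degenerate graph $G$, and Mohar~\cite{Moh06} conjectured the same for
$k$-regular graphs. The \emph{$3$-prism}, made of two triangles joined by a
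perfect matching, turned out to be the only connected counterexample. This was
shown by Feghali, Johnson and Paulusma~\cite{FJP17} for $k=3$, and by Bonamy,
Bousquet, Feghali and Johnson~\cite{BBFJ19} for $k\ge4$. Bonamy, Delecroix and
Legrand-Duchesne~\cite{BDL21} then bounded the diameter by $O(n^2)$. We reprove
their theorem in the following form.

\begin{main}\label{thm:main}
Let $G$ be an $n$-vertex graph of maximum degree at most $k$. If $k=3$, assume
that no component of $G$ is the $3$-prism. Then any two $k$-colorings of $G$ are
joined by a sequence of at most $44n^2$ Kempe changes.
\end{main}

The proof in~\cite{BDL21} has three parts: a recursive recoloring algorithm, the
theorem of~\cite{FJP17} for cubic graphs, and a quantitative version of the case
analysis of~\cite{BBFJ19}, which splits according to connectivity and diameter.
Cranston and Mahmoud~\cite{CM24} found another proof of connectedness, valid for
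list colorings and self-contained for $k\ge4$, which goes through a family of
reducible induced subgraphs. Their work was extended in~\cite{CFM24,Wan26}. We
need none of these results. The only theorems we quote concern the existence of
colorings: that of Brooks, and its classical list version.

\subsection*{Kempe equivalence in non-regular graphs}

In Section~\ref{sec:fixed} we insert the vertices one at a time, as
in~\cite{LM81}. A vertex that has to move takes the color that will stay
available longest. This rule is standard for single-vertex recoloring
(see~\cite{BP16,Cra22}), and we observe that with Kempe changes it works with one
color fewer. It gives one linear inequality per vertex, and adding these
inequalities yields the quadratic bound.

\subsection*{Kempe equivalence in regular graphs}

As in~\cite{FJP17,BBFJ19}, and in the spirit of Lov\'asz's proof of Brooks'
theorem~\cite{Lov75}, we group the colorings according to a pair of vertices
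colored alike. Our main simplification is to take all pairs in the neighborhood
of a single vertex, chosen outside the closed neighborhood of a maximal connected
non-dominating set. Such sets are familiar from the study of simplicial vertices
(compare the moplexes of~\cite{BB98}). With this choice, a greedy coloring
connects any two groups, apart from a few explicit situations
(Section~\ref{sec:delta}). The only one that needs work is a $k$-clique whose
removal leaves the graph connected (Section~\ref{sec:clique}). There the prism
appears as the graph that contracts to $K_4$, the exception in Brooks' theorem.

\section{Preliminaries}\label{sec:def}

Graphs are finite and simple. Colorings are proper and take their values in
$[k]=\{1,\dots,k\}$. We write $\dist(\alpha,\beta)$ for the distance between two
colorings in $R^k(G)$. Giving a vertex a color absent from its closed
neighborhood is a Kempe change. A set of vertices is \emph{connected} if it
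induces a connected subgraph.

Let $G$ have maximum degree at most $k$, and let $X\subseteq V(G)$ be already
colored. A vertex outside $X$ is \emph{loose} if it has degree less than $k$, or
has two neighbors of the same color in $X$.

\begin{observation}\label{obs:greedy}
If $G-X$ is connected and contains a loose vertex $u$, then the coloring of $X$
extends to $G$.
\end{observation}

Indeed, color $G-X$ greedily by non-increasing distance from $u$ in $G-X$. Each
vertex other than $u$ still has an uncolored neighbor when its turn comes, and
$u$ sees at most $k-1$ colors. We also use two classical results.

\begin{theorem}[Brooks~\cite{Bro41}]\label{thm:brooks}
Every connected cubic graph other than $K_4$ is $3$-colorable.
\end{theorem}

\begin{theorem}[Borodin~\cite{Bor77}; Erd\H{o}s, Rubin and Taylor~\cite{ERT80}]
\label{thm:ert}
Give each vertex $v$ of a connected graph a list $L(v)$ of at least $\deg(v)$
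colors. If the graph has no coloring from these lists, then $|L(v)|=\deg(v)$ for
all $v$, and every block is a clique or an odd cycle.
\end{theorem}

\section{Kempe recoloring with fixed vertices}\label{sec:fixed}

\begin{proposition}\label{prop:fixed}
Let $G$ be an $n$-vertex graph of maximum degree at most $k$, and let $\alpha$
and $\beta$ be $k$-colorings that agree on a set $X$. Assume that $G-X$ is
connected and contains a loose vertex.
\begin{enumerate}
\item If every vertex of $G-X$ is within distance $\ell$ of a loose vertex in
  $G-X$, then $\dist(\alpha,\beta)\le 2kn(\ell+1)$.
\item If $|X|\le2$, then $\dist(\alpha,\beta)\le 6n(n+k)$.
\end{enumerate}
\end{proposition}

\subsection{Inserting one vertex}

\begin{lemma}\label{lem:insert}
Let $\alpha,\beta$ be $k$-colorings of a graph $G$, and let $v$ be a vertex of
degree $d<k$. Suppose that a sequence of Kempe changes in $G-v$ leads from
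$\alpha_{|G-v}$ to $\beta_{|G-v}$ and recolors each vertex $u$ exactly $r(u)$
times. Then some sequence in $G$ leads from $\alpha$ to $\beta$, still recolors
each $u\ne v$ exactly $r(u)$ times, and recolors $v$ a number $r(v)$ of times with
\[
(k-d)\,r(v)\le 2k+\sum_{u\in N(v)}r(u).
\]
\end{lemma}

\begin{proof}
Call a color \emph{free} when it is absent from $N(v)$. At least $k-d$ colors are
free at any time. We replay the sequence in $G$, starting from $\alpha$. Let $Z$
be the next chain to be changed, and let $a$ be the current color of $v$.

If $a$ is still free after this change, then $Z$ is also a chain of $G$, and we
change it. Otherwise $Z$ is an $(a,b)$-chain containing a neighbor of $v$, and we
say that $v$ is \emph{forced}. Among the colors that are free just after the
change, let $c$ be one that stays free longest in the rest of the sequence. If
$c\ne b$, then $c$ is already free, so we recolor $v$ with $c$ and then change
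$Z$. If $c=b$, then all the neighbors of $v$ colored $b$ lie in $Z$, so
$Z\cup\{v\}$ is a chain of $G$, and we change it. In both cases $v$ gets color
$c$. At the very end, we give $v$ the color $\beta(v)$.

By the time $v$ is forced again, each of the at least $k-d$ candidates for $c$
has been given to a neighbor of $v$. Hence $v$ is forced at most
$1+\frac1{k-d}\sum_{u\in N(v)}r(u)$ times, and it is recolored at most once more.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fixed}}

\begin{proof}
For the first statement we will never recolor $X$. If a vertex outside $X$ has
two neighbors of the same color in $X$, we may therefore delete its edge to one
of them: this affects neither the extensions of $\alpha_{|X}$ nor their chains
disjoint from $X$. So assume that all loose vertices have degree less than $k$.

The \emph{level} of $v\notin X$ is its distance in $G-X$ to the set of loose
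vertices. Order $V(G)$ with $X$ first and the other vertices by non-increasing
level. Let $N^-(v)$ be the set of earlier neighbors of $v$. Then $|N^-(v)|<k$ for
$v\notin X$, since $v$ is loose or has a neighbor of smaller level. Start with
the empty sequence on $G[X]$ and insert the other vertices in order, using
Lemma~\ref{lem:insert}. We obtain a sequence from $\alpha$ to $\beta$ with $r=0$
on $X$ and
\[
\bigl(k-|N^-(v)|\bigr)\,r(v)-\sum_{u\in N^-(v)}r(u)\le 2k
\qquad\text{for all }v\notin X.
\]
Fix $j$, and add these inequalities over the set $W$ of vertices of level at
least $j$. As $N^-(v)\subseteq W\cup X$ for $v\in W$, the result is
\[
\sum_{v\in W}\bigl(k-|N(v)\cap(W\cup X)|\bigr)\,r(v)\le 2kn.
\]
Every coefficient is non-negative. It is at least $1$ if $v$ has level exactly
$j$, because $v$ then has a neighbor of level $j-1$ or has degree less than $k$.
So each of the at most $\ell+1$ levels undergoes at most $2kn$ recolorings in
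total. Every Kempe change recolors a vertex, and the first statement follows.

For the second statement, return to the original graph and let $\ell$ be the
largest level. Take a shortest path in $G-X$ from the set of loose vertices to a
vertex of level $\ell$. It has $\ell$ vertices that are not loose, and these have
degree $k$. A vertex outside $X$ has at most three neighbors on this path, and a
vertex of $X$ has at most $k$. Thus $k\ell\le3n+2k$, and
$2kn(\ell+1)\le6n(n+k)$.
\end{proof}

\section{Recoloring graphs with a non-separating clique}\label{sec:clique}

\begin{proposition}\label{prop:clique}
Let $k\ge3$, and let $G$ be a $k$-regular graph on $n$ vertices other than the
$3$-prism. If $G$ has a clique $K$ of size $k$ such that $H=G-K$ is connected,
then any two $k$-colorings of $G$ are at distance at most $44n^2$.
\end{proposition}

Each $v\in K$ has exactly one neighbor $v'$ in $H$, called its \emph{terminal}.
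Terminals may coincide. A coloring of $H$ is \emph{mixed} if it is not constant
on the terminals. Since every coloring of $G$ uses all $k$ colors on $K$, its
restriction to $H$ is mixed. We first show that recolorings of $H$ can be carried
out in $G$ as long as they stay mixed.

\begin{claim}\label{cl:lift}
Let $\gamma$ be a coloring of $G$, and let $Z$ be a union of at most two
$(a,b)$-chains of $\gamma_{|H}$. If exchanging $a$ and $b$ on $Z$ gives a mixed
coloring $\varphi$ of $H$, then at most three Kempe changes turn $\gamma$ into an
extension of $\varphi$.
\end{claim}

\begin{proof}
Say $\{a,b\}=\{1,2\}$, and let $v_i$ be the vertex of $K$ colored $i$. Two
changes suffice in each of the following situations.
\begin{enumerate}
\item[(i)] Neither $v_1'$ nor $v_2'$ is in $Z$. Then $Z$ is a union of at most
  two chains of $G$.
\item[(ii)] One of $v_1',v_2'$ is in $Z$, and the other is in $Z$ or has a color
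  outside $\{1,2\}$. Then $Z\cup\{v_1,v_2\}$ is a union of at most two chains of
  $G$.
\end{enumerate}
Otherwise, by symmetry, $v_1'\in Z$ has color $2$ and $v_2'\notin Z$ has color
$1$. Both have color $1$ in the mixed coloring $\varphi$, so $\varphi(v_i')\ne1$
for some $i\ge3$. If $v_i'\notin Z$, then $\gamma(v_i')\ne1$, so $\{v_1,v_i\}$ is
a chain, and changing it leads to~(i). If $v_i'\in Z$, then $\gamma(v_i')=1$, so
$\{v_2,v_i\}$ is a chain, and changing it leads to~(ii).
\end{proof}

Call a coloring \emph{flexible} if for any three terminals, some color is used on
none of them. This is automatic for $k\ge4$. In the next proof and at the end of
the section, we apply Proposition~\ref{prop:fixed} with $X=\emptyset$ to a graph
on $n-k$ vertices, where it gives the bound $6(n-k)n\le6n^2$.

\begin{claim}\label{cl:flexible}
Every coloring $\beta$ of $G$ is within distance $18n^2$ of a flexible one.
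\end{claim}

\begin{proof}
We may assume that $k=3$ and that the three terminals have distinct colors.
Contracting $K$ then gives a connected cubic graph, which is not $K_4$ because
$G$ is not the $3$-prism. By Theorem~\ref{thm:brooks}, $H$ has a coloring with at
most two colors on the terminals. The terminals have degree $2$ in $H$, so by
Proposition~\ref{prop:fixed} we can reach this coloring from $\beta_{|H}$ in at
most $6n^2$ Kempe changes in $H$. Stop as soon as two terminals are colored
alike. The last change preserved one color class, which contains exactly one
terminal. So all the colorings met are mixed, and Claim~\ref{cl:lift} applies at
each step.
\end{proof}

\begin{claim}\label{cl:inside}
Two flexible colorings $\alpha,\beta$ of $G$ that agree on $H$ are at distance at
most $8n^2$.
\end{claim}

\begin{proof}
Fix $v\in K$, and let $c$ be the color of $v'$. Let $x,y\in K\setminus\{v\}$
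satisfy $\alpha(x)=\beta(y)=c$. If $x=y$, apply the first part of
Proposition~\ref{prop:fixed} with $X=V(H)\cup\{x\}$. The vertex $v$ is loose, so
we may take $\ell=1$, and the distance is at most $4kn$.

If $x\ne y$, choose a color $d$ used on none of $v',x',y'$. Keep the coloring of
$H$, give $x$ the color $c$ and $y$ the color $d$, and extend to $G$ by
Observation~\ref{obs:greedy}, with $v$ as the loose vertex. Neither $x'$ nor $y'$
is colored $c$ or $d$, so $\{x,y\}$ is a chain, and changing it moves the color
$c$ from $x$ to $y$. Two uses of the previous case now give
$\dist(\alpha,\beta)\le8kn+1\le8n^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clique}]
Let $\alpha$ and $\beta$ be two colorings. By Claim~\ref{cl:flexible}, we may
spend $18n^2$ changes to make $\beta$ flexible.

Some two terminals $s,t$ have different colors in both $\alpha$ and $\beta$.
Indeed, take $s,t$ with $\alpha(s)\ne\alpha(t)$. If $\beta(s)=\beta(t)$, take a
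third terminal with another color in $\beta$; in $\alpha$, it differs from $s$ or
from $t$.

Add the edge $st$ to $H$ if it is absent (a similar step is used for $2$-cuts
in~\cite{FJP17}). The graph $H+st$ is connected and has maximum degree at most
$k$. It is not $k$-regular, since $k\ge3$ edges of $G$ leave $H$. By
Proposition~\ref{prop:fixed}, at most $6n^2$ Kempe changes in $H+st$ lead from
$\alpha_{|H}$ to $\beta_{|H}$. Every coloring of $H+st$ is mixed, and each of its
chains is a union of at most two chains of $H$. By Claim~\ref{cl:lift}, at most
$18n^2$ changes in $G$ thus make $\alpha$ agree with $\beta$ on $H$.
Claim~\ref{cl:inside} completes the sequence, for a total of at most $44n^2$.
\end{proof}

\section{Recoloring graphs of bounded degree}\label{sec:delta}

We now prove Theorem~\ref{thm:main}. The components can be recolored one after
the other, so let $G$ be connected, and let $\alpha,\beta$ be two $k$-colorings.
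If $k\le2$, one change suffices. If $k>2n$, we restrict the palette to $2n$
colors that include those of $\alpha$ and $\beta$. So we may assume
$3\le k\le2n$. If some vertex has degree less than $k$,
Proposition~\ref{prop:fixed} with $X=\emptyset$ gives
$\dist(\alpha,\beta)\le18n^2$. From now on $G$ is $k$-regular. It is not
complete, as it is $k$-colorable.

\subsection{Moving between two pairs}

A \emph{pair at} a vertex $u$ is a set $P$ of two non-adjacent neighbors of $u$.
Let $\C_P$ be the set of colorings that are constant on $P$. Only $k-1$ colors
can appear on the $k$ neighbors of $u$, so every coloring lies in $\C_P$ for some
pair $P$ at $u$.

\begin{lemma}\label{lem:pair}
If $P$ is a pair at $u$ and $G-P$ is connected, then any two colorings in $\C_P$
are at distance at most $13n^2$.
\end{lemma}

\begin{proof}
Make them agree on $P$ by exchanging two colors throughout one of them, which
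takes at most $n$ changes. Then apply Proposition~\ref{prop:fixed} with $X=P$.
The vertex $u$ is loose, and $n+6n(n+k)\le13n^2$.
\end{proof}

The idea of extending a coloring without merging chains, used in the next lemma,
also appears in~\cite{CM24}.

\begin{lemma}\label{lem:link}
If $P\ne Q$ are pairs at $u$ and $G-(P\cup Q)$ is connected, then some coloring
in $\C_P$ is within distance $1$ of a coloring in $\C_Q$.
\end{lemma}

\begin{proof}
Color $P$ with $1$ and $Q\setminus P$ with $2$. Extend greedily towards $u$ as in
Observation~\ref{obs:greedy}, always taking the largest available color. A vertex
that receives color $1$ or $2$ at this stage already sees all of $3,\dots,k$.
This cannot happen to $u$, which has at least three neighbors colored $1$ or $2$.
Any other such vertex has at most $k-1$ colored neighbors, hence at most one
colored $1$ or $2$. So two $(1,2)$-chains never merge.

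If $P\cap Q=\emptyset$, the final coloring is in $\C_P\cap\C_Q$. Otherwise write
$P=\{x,y\}$ and $Q=\{x,z\}$. The vertex $x$ is isolated in $G[P\cup Q]$, so the
$(1,2)$-chain of $z$ in the final coloring avoids $x$. Changing this chain takes
us from $\C_P$ to $\C_Q$.
\end{proof}

\subsection{Choosing the vertex}

Among the non-empty connected sets $D$ with $N[D]\ne V(G)$, choose a maximal one.
There is such a set, since $G$ is regular and not complete. Put
\[
S=N[D]\setminus D\qquad\text{and}\qquad U=V(G)\setminus N[D].
\]
Both sets are non-empty. For $s\in S$, the set $D\cup\{s\}$ is connected, so it
dominates $G$ by maximality. Hence \emph{every vertex of $S$ is adjacent to every
vertex of $U$}. This has two consequences.
\begin{enumerate}
\item[(A)] If $X\subseteq S\cup U$ does not contain all of $S$, then $G-X$ is
  connected.
\item[(B)] Every vertex of $S$ has exactly $k-|U|$ neighbors outside $U$, and
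  $1\le k-|U|\le|S|-1$. If $k-|U|=|S|-1$, then $U$ is a clique.
\end{enumerate}
For (A), each vertex of $S\setminus X$ has a neighbor in $D$ and is adjacent to
all of $U\setminus X$. For (B), the lower bound comes from this neighbor in $D$.
The rest holds because the $k$ neighbors of a vertex of $U$ are among the
$|S|+|U|-1$ other vertices of $S\cup U$.

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (B), $|S|\ge2$. If $S=\{x,y\}$, then (B) shows that $U\cup\{x\}$ is a
$k$-clique. Its removal leaves $G$ connected by (A), and
Proposition~\ref{prop:clique} applies. So let $|S|\ge3$.

Fix $u\in U$, and take pairs $P,Q$ at $u$ with $\alpha\in\C_P$ and
$\beta\in\C_Q$. By (A), Lemma~\ref{lem:pair} applies to every pair at $u$. We are
therefore done if $\C_P\cap\C_Q\ne\emptyset$, and in particular if $P=Q$. If
$S\not\subseteq P\cup Q$, then Lemma~\ref{lem:link} applies by (A), and
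$\dist(\alpha,\beta)\le26n^2+1$.

Suppose then that $S\subseteq P\cup Q$. Both pairs meet $S$, as $|S|\ge3$. They
are non-edges, so neither meets $U$. Thus $S=P\cup Q$, and three cases remain.

\medskip\noindent\emph{Case 1: $|S|=4$.}
If some $p\in P$ and $q\in Q$ are non-adjacent, then $R=\{p,q\}$ is a pair at
$u$. By (A), Lemma~\ref{lem:link} applies to $P,R$ and to $R,Q$, so
$\dist(\alpha,\beta)\le39n^2+2$. Otherwise $S$ induces a $4$-cycle. By (B), each
vertex of $S$ then has exactly one neighbor in $D$, and $|U|=k-3$. In particular
$k\ge4$. Keep $\alpha$ on $D$. Give both vertices of $P$ one color, for which at
most two colors are forbidden, and then both vertices of $Q$ one color, for which
at most three are forbidden. Give $U$ distinct colors not used on $S$. This
coloring is in $\C_P\cap\C_Q$.

\medskip\noindent\emph{Case 2: $|S|=3$ and $S$ contains an edge $xy$.}
The vertex $x$ has at least two neighbors outside $U$. By (B), $U$ is a clique of
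size $k-2$. So $U\cup\{x,y\}$ is a $k$-clique, its removal leaves $G$ connected
by (A), and Proposition~\ref{prop:clique} applies.

\medskip\noindent\emph{Case 3: $|S|=3$ and $S$ is independent.}
Color $S$ with $1$, and $U$ with distinct colors from $2,\dots,k$, which (B)
allows. If this extends to $D$, then $\C_P\cap\C_Q\ne\emptyset$. Assume that it
does not. Let $T$ be the set of vertices of $D$ with a neighbor in $S$. Apply
Theorem~\ref{thm:ert} to $G[D]$, with the list $[k]\setminus\{1\}$ on $T$ and the
list $[k]$ elsewhere. Every block of $G[D]$ is a clique or an odd cycle, and the
degrees in $G[D]$ are $k-1$ on $T$ and $k$ elsewhere. So each vertex of $T$ has
exactly one neighbor in $S$, and (B) gives $|T|=3(k-|U|)\in\{3,6\}$.

Consider an end block of $G[D]$, that is, a block with at most one cut vertex. It
is regular of degree $k-1$ or $k$, and degree $k$ would make it a component of
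$G$. So it is a $k$-clique or an odd cycle of length at least $5$, and its
non-cut vertices lie in $T$. The end blocks cannot all be such cycles: if $G[D]$
is one cycle then $|T|$ is odd and at least $5$, and if there are two end blocks
then $|T|\ge8$. Hence some end block $K$ is a $k$-clique. Each component of
$G[D]-K$ contains a non-cut vertex of another end block, so it has a neighbor in
the connected set $S\cup U$. Thus $G-K$ is connected, and
Proposition~\ref{prop:clique} concludes the proof.
\end{proof}

\end{document}
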